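\documentclass[10pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{times,amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ri}{\mathrm i}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}
\title{Bifurcation from Eigenvalues of Arbitrary Multiplicity\\ in Doubly Nonlinear Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study eigenvalue problems that are nonlinear in both the solution and the spectral parameter, without assuming simplicity or transversality of the linear eigenvalue. For a generic leading nonlinearity we find all small solutions and their expansions. An eigenvalue of algebraic multiplicity $m$ then produces at least $m$ branches, with fractional exponents given by the lengths of the Jordan chains. We next drop genericity. For gauge invariant nonlinearities we determine, for every Jordan structure with at least two chains, the optimal rate at which some nonlinear eigenvalue approaches the linear one. For one chain and an analytic nonlinearity there are at most $m^2$ branches, and this is sharp. A Schr\"odinger equation shows that bifurcation can fail when both gauge invariance and genericity are dropped. We also obtain real branches under $\PT$-symmetry and treat transverse electric surface plasmons at exceptional points.
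\end{abstract}

\section{Introduction}

This paper concerns the small solutions $(\omega,\varphi)$ of
\begin{equation}\label{eq}
L(\omega)\varphi=f(\omega,\varphi),
\end{equation}
where $L$ is a holomorphic family of Fredholm operators and $f$ is of order $1+1/\alpha$ in $\varphi$. The model case is
\begin{equation}\label{model}
A\varphi-W(x,\omega)\varphi=g_\omega(x)|\varphi|^{1/\alpha}\varphi+\text{higher order terms},\qquad x\in\R^d,
\end{equation}
with $A$ closed in $L^2(\R^d)$ and $D(A)\hookrightarrow L^\infty(\R^d)$. Dohnal and Romani \cite[Theorem 2.1]{DR} proved that a simple isolated eigenvalue $\omega_0$ of \eqref{model} which satisfies a transversality condition gives rise to a unique branch, $\omega\approx\omega_0+\eps\nu$, $\varphi\approx\eps^\alpha\varphi_0$. Their result extends \cite{DS} and was carried over to transverse magnetic waves in \cite{DH}. Its hypotheses exclude multiple eigenvalues. They also exclude exceptional points, such as the collision of two real frequencies in a $\PT$-symmetric medium.

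We remove these hypotheses. Let $\kappa_1\ge\dots\ge\kappa_n$ be the lengths of the Jordan chains of $L$ at $\omega_0$, and let $m$ be the algebraic multiplicity. Suppose that the finite length $k$ occurs $n_k$ times. Under a generic condition on $g_{\omega_0}$ and a mild Lipschitz condition on the higher order terms, Theorem \ref{T1} gives at least $kn_k$ branches of the form
\[
\omega=\omega_0+\eps^{1/k}(\zeta+O(\eps^\tau)),\qquad\varphi=\eps^\alpha(u_*+O(\eps^\tau)),
\]
with $u_*\in\ker L(\omega_0)$. It also shows that the branches so constructed contain all small solutions. The theorem of \cite{DR} is the case $n=m=1$.

One would like bifurcation with an expansion at every isolated eigenvalue, with no generic condition at all. We show that this is false in the class of \cite{DR}. It is true for analytic $f$ if $n=1$ or if $f$ is gauge invariant, and so for Kerr media (Theorem \ref{T2}). For $n=1$ there are then between $1$ and $m^2$ branches. For $n\ge2$ and gauge invariant Lipschitz $f$, some solution always satisfies
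\begin{equation}\label{gamma}
|\omega-\omega_0|\le C\eps^\gamma,\qquad\frac1\gamma=\max\Big\{\kappa_1-1,\ \frac{\kappa_1+\kappa_2}2\Big\}.
\end{equation}
The bound $m^2$ is attained for every $m$, and $\gamma$ is optimal for every Jordan structure.

Several parts of this picture have predecessors. For linear perturbations, the splitting into $kn_k$ eigenvalues of order $\eps^{1/k}$ is Lidskii's theorem \cite{Lid,MBO}; see \cite{LN} for analytic families. Our nondegeneracy condition is modelled on his. Determinants are not available here, because $|\varphi|^{1/\alpha}\varphi$ is neither linear nor holomorphic, so we count with an intersection number. The mere existence of bifurcating solutions is due to Ize, for $n=1$ or $m$ odd in \cite{Ize76} and for circle-equivariant problems in \cite{Ize85}. We use his topological ideas, as well as his observation that complex conjugation can prevent bifurcation. For semisimple eigenvalues of the Dirichlet Laplacian, branches were matched with nondegenerate zeros of a reduced system in \cite{MP,CF}. For one-dimensional kernels and an analytic scalar branching equation, the classical tool is the Newton polygon \cite{VT,LS}. Expansions at exceptional points of lattices appear in \cite{ZK}, and up to four nonlinear modes near a second order exceptional point of $2\times2$ models were found in \cite{Kw}. To our knowledge, the count by chain length, the exponent \eqref{gamma} and the sharp bound $m^2$ for general $m$ are new.

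Section \ref{S2} contains the generic theory and Section \ref{S3} the degenerate case. Real branches are constructed in Section \ref{S4}, and Section \ref{S5} applies the results to surface plasmon polaritons (SPPs).

\section{Bifurcation from multiple eigenvalues}\label{S2}

Let $X,Y$ be complex Banach spaces and write $z=\omega-\omega_0$. The only assumption on the linear part is
\begin{enumerate}
\item[(L)] $L:B_\delta(\omega_0)\to\mathcal L(X,Y)$ is holomorphic, $L(\omega_0)$ is Fredholm of index zero, and $n:=\dim\ker L(\omega_0)\ge1$.
\end{enumerate}
We first recall the local Smith form, cf.\ \cite{GS}. Choose an isomorphism $\iota$ of $\C^n$ onto a complement of $\Ran L(\omega_0)$, and a map $\ell\in\mathcal L(X,\C^n)$ which is bijective on $\ker L(\omega_0)$. For small $z$ the inverse
\[
\begin{pmatrix}L(\omega_0+z)&\iota\\ \ell&0\end{pmatrix}^{-1}=:\begin{pmatrix}E(z)&\Phi(z)\\ \Lambda(z)&-M(z)\end{pmatrix}
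\]
exists and is holomorphic, and $M(0)=0$. Convergent power series form a principal ideal domain. Hence $M=UDV$, with $U,V$ holomorphic and invertible and
\[
D(z)=\operatorname{diag}(z^{\kappa_1},\dots,z^{\kappa_n}),\qquad\infty\ge\kappa_1\ge\dots\ge\kappa_n\ge1,\qquad z^\infty:=0.
\]
Replacing $\ell$ by $V(0)\ell$, we arrange that $V(0)=I$. For $n=1$ we take $V\equiv1$. With $\Psi:=U^{-1}\Lambda$,
\begin{equation}\label{lin}
L(\omega_0+z)\varphi=y,\ \ \ell\varphi=b\quad\Longleftrightarrow\quad\varphi=\Phi(z)b+E(z)y,\ \ D(z)V(z)b=\Psi(z)y .
\end{equation}
The map $\Phi_0:=\Phi(0)$ is an isomorphism onto $\ker L(\omega_0)$, and $\Psi_0:=\Psi(0)$ is surjective with kernel $\Ran L(\omega_0)$. The $\kappa_i$ are the partial multiplicities of $\omega_0$, and $\omega_0$ is an isolated eigenvalue of the family $L$ exactly when $\kappa_1<\infty$. Let $m$ be the sum of the finite $\kappa_i$.

Let $S$ be the unit sphere of $\C^n$ and let $\alpha>0$. The \emph{amplitude} $\eps>0$ and the \emph{direction} $b\in S$ of a solution are defined by $\ell\varphi=\eps^\alpha b$. Put
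\[
F(\eps,z,u):=\eps^{-\alpha-1}f(\omega_0+z,\eps^\alpha u),\qquad\mathcal U:=\{u\in X:\operatorname{dist}(u,\Phi_0S)<\delta\}.
\]
The following conditions are meant for $|z|<\delta$ and for small $\varphi$ and $\eps$.
\begin{enumerate}
\item[(f1)] $\|f(\omega,\varphi)\|\le C\|\varphi\|^{1+1/\alpha}$.
\item[(f2)] $F(\eps,\cdot,\cdot)$ is Lipschitz on $B_\delta(0)\times\mathcal U$, uniformly in $\eps$.
\item[(f3)] There are $\beta>0$ and a map $f_0:X\to Y$, of class $C^1$ over $\R$, such that $f_0(tu)=|t|^{1/\alpha}tf_0(u)$ for $t\in\C$ and $\|F(\eps,0,u)-f_0(u)\|\le C\eps^{\alpha\beta}$ on $\mathcal U$.
\end{enumerate}
Some statements use one of three further properties.
\begin{enumerate}
\item[(f4)] The Lipschitz constant of $F(\eps,z,\cdot)-f_0$ on $\mathcal U$ tends to $0$ as $(\eps,z)\to0$.
\item[(fg)] Gauge invariance: $f(\omega,e^{\ri\theta}\varphi)=e^{\ri\theta}f(\omega,\varphi)$ for $\theta\in\R$.
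\item[(fa)] $F$ extends real-analytically to a neighbourhood of $\{0\}\times\{0\}\times\Phi_0S$ in $\R\times\C\times X$.
\end{enumerate}
All six hold, with $\alpha=1/2$, for the Kerr term $\Gamma(x,\omega)|\varphi|^2\varphi$ in \eqref{model} if $\omega\mapsto\Gamma(\cdot,\omega)\in L^\infty$ is real-analytic.

We call the distinct values of the $\kappa_i$ \emph{levels}. For a level $k$, let $P_k$ and $\Pi_k$ be the coordinate projections of $\C^n$ onto the indices with $\kappa_i\ge k$ and $\kappa_i=k$, respectively, and let $n_k:=\operatorname{rank}\Pi_k$. Set $N_0(b):=\Psi_0f_0(\Phi_0b)$. Our nondegeneracy condition is
\begin{enumerate}
\item[(N)] for each level $k$, $\ P_kN_0(b)\ne0$ whenever $b=P_kb\ne0$.
\end{enumerate}
The \emph{limit problem} of a finite level $k$ has the solution set
\[
\Sigma_k:=\{(\mu,b)\in\C\times S:\ b=P_kb,\ \ P_kN_0(b)=\mu\Pi_kb\}.
\]
It is a union of circles $\{(\mu,e^{\ri\theta}b)\}$. A point $(\mu,b)\in\Sigma_k$ is \emph{regular} if the $\R$-linear map
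\[
\C\times(P_k\C^n\cap b^\perp)\to P_k\C^n,\qquad(\mu',\eta)\mapsto\mu'\Pi_kb+\mu\Pi_k\eta-P_kN_0'(b)\eta
\]
is invertible.

\begin{thm}\label{T1}
Assume (L) and (f1)--(f3). For a finite level $k$ put $\tau:=\min\{1/k,\alpha\beta\}$.
\begin{enumerate}[(a)]
\item Let $(\mu,b_*)\in\Sigma_k$ be regular, with $\mu\ne0$ or $k=1$, and let $\zeta_*^k=\mu$. For each small $\eps>0$, problem \eqref{eq} has a solution of amplitude $\eps$ whose direction $b$ satisfies $b\cdot\overline{b_*}>0$ and
\begin{equation}\label{exp}
\begin{gathered}
\omega=\omega_0+\eps^{1/k}\zeta_*+O(\eps^{1/k+\tau}),\qquad b=b_*+O(\eps^\tau),\\
\varphi=\eps^\alpha\Phi(\omega-\omega_0)b+\eps^{\alpha+1}E(0)f_0(\Phi_0b_*)+O(\eps^{\alpha+1+\tau}).
\end{gathered}
\end{equation}
If $n=1$ or (f4) holds, it depends continuously on $\eps$, and it is the only small solution with this normalization for which $(\eps^{-1/k}z,b)$ lies in a fixed neighbourhood of $(\zeta_*,b_*)$. Under (fa), $\omega$ and $\eps^{-\alpha}\varphi$ are convergent power series in $\eps^{1/k}$.
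\end{enumerate}
Assume now also (N).
\begin{enumerate}[(a)]\setcounter{enumi}{1}
\item Each $\Sigma_k$ is compact and nonempty, and $\mu\ne0$ on it. Every sequence of nontrivial solutions tending to $(\omega_0,0)$ has a subsequence along which $(z^k/\eps,b)$ converges to a point of $\Sigma_k$, for some finite level $k$.
\item If all points of $\Sigma_k$ are regular, then $\Sigma_k$ consists of $s_k<\infty$ circles, where $s_k\ge n_k$ and $s_k\equiv n_k\pmod2$. If this holds at all finite levels, and $n=1$ or (f4) holds, then the nontrivial solutions near $(\omega_0,0)$ are exactly those in (a). They form $\sum_kks_k\ge m$ branches.
\item Without regularity, suppose that (fg) holds, or that $kn_k$ is odd, or that $n_k=1$. Then for each small $\eps$ there is a solution of amplitude $\eps$ with $r_-\le\eps^{-1/k}|\omega-\omega_0|\le r_+$, where $r_\pm>0$ are constants.
\end{enumerate}
\end{thm}

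In (c), a branch is the family in (a) that belongs to one circle and one root $\zeta_*$. Its parameters are $\eps$ and the phase of $b_*$. The hypotheses of (c) on the limit problems are generic.

\begin{prop}\label{gen}
Assume (L), with $Y=L^2(\R^d)$ and $X\hookrightarrow L^2\cap L^\infty$. Suppose that $uv\not\equiv0$ for all nonzero $u\in\ker L(\omega_0)$ and $v\in(\Ran L(\omega_0))^\perp$. Then, for all $g$ in an open dense subset of $L^\infty(\R^d,\C)$, the map $f_0(u)=g|u|^{1/\alpha}u$ satisfies (N), and all points of all $\Sigma_k$ are regular.
\end{prop}

The condition on $uv$ holds for $A=-\Delta$, $d\le3$, and every bounded $W$, because nontrivial solutions of $|\Delta u|\le C|u|$ vanish only on null sets \cite{FG}.

\begin{remark}\label{R1}
For $n=1$ put $\varphi_0:=\Phi_01$ and $\nu:=\Psi_0f_0(\varphi_0)$. Condition (N) reads $\nu\ne0$, and regularity is automatic. If $\kappa_1=m<\infty$ and $\nu\neq0$, there are exactly $m$ branches,
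\[
\omega=\omega_0+(\nu\eps)^{1/m}+O(\eps^{1/m+\tau}).
\]
If $\kappa_1=\infty$ and $\nu\ne0$, there is no bifurcation, by (b).
\end{remark}

\begin{remark}
In \cite{DR}, simplicity and isolatedness serve to give (L) with $n=1$ and $X=D(A)$. Let $\varphi_0^*$ be the adjoint eigenfunction with $\langle\varphi_0,\varphi_0^*\rangle=1$, and take $\iota=\varphi_0$, $\ell=\langle\cdot,\varphi_0^*\rangle$. Then $M'(0)=-\langle\partial_\omega W\varphi_0,\varphi_0^*\rangle$, so the transversality condition of \cite{DR} means $m=1$. In that case \eqref{red} below gives $z/\eps\to\nu$ for all small solutions, even if $\nu=0$. Thus (a) yields the uniqueness and the expansion of \cite[Theorem 2.1]{DR}, with the same $\tau$. For solutions with $\ell\varphi>0$, our proof uses (f2) only near $\varphi_0$, which is where it is assumed in \cite{DR}.
\end{remark}

\begin{remark}
The lower bound $m$ is attained for every Jordan structure. Take $L=D(z)$ on $\C^n$ and $f=|\varphi|^{1/\alpha}B\varphi$, where $B$ is diagonal with distinct nonzero entries.
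\end{remark}

The proof reduces \eqref{eq} to an equation on $\C\times S$ and rescales it once for each level. The zeros of the rescaled equation are counted by the following index.

Call $G(z,b)\in\C^n$ \emph{equivariant} if $G(z,e^{\ri\theta}b)=e^{\ri\theta}G(z,b)$. Such a map is a section of a complex bundle of rank $n$ over a subset of the $2n$-dimensional manifold $\C\times\C P^{n-1}$. Let $G$ be continuous, equivariant and zero-free on $\{|z|=r\}\times S$. We write $I(G,r)$ for the intersection number with the zero section of any equivariant extension to $\{|z|\le r\}\times S$; see \cite[Chapter 5]{Hi}. It is invariant under zero-free equivariant homotopies. On an annulus, $I(G,r_+)-I(G,r_-)$ is the algebraic number of zeros. In a chart
\begin{equation}\label{chart}
b=\frac{e+\eta}{|e+\eta|},\qquad e\in S,\quad\eta\in e^\perp,
\end{equation}
an isolated compact set of zeros contributes its Brouwer degree.

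\begin{lem}\label{top}
For integers $k_i\ge0$ let $\Theta_{\mathbf k}(z,b):=(z^{k_1}b_1,\dots,z^{k_n}b_n)$ and $|\mathbf k|:=\sum k_i$. On $\{|z|=r\}\times S$ the following hold.
\begin{enumerate}[(i)]
\item $I(\Theta_{\mathbf k},r)=|\mathbf k|$.
\item Let $k_1=\dots=k_j=0$. Let $T:\C^j\to\C^j$ be continuous, with $T(tb)=|t|^{1/\alpha}tT(b)$ for $t\in\C$ and $T(b)\ne0$ for $b\ne0$. If the first $j$ components of $\Theta_{\mathbf k}$ are replaced by $T(b_1,\dots,b_j)$, the result is joined to $\Theta_{\mathbf k}$ by a zero-free equivariant homotopy.
\item If $|\mathbf k|$ is odd, no zero-free homotopy, equivariant or not, joins $\Theta_{\mathbf k}$ to $\Theta_{\mathbf 0}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Replace each $z^{k_i}$ by a monic polynomial of degree $k_i$, so that all the roots are small, simple and distinct. Up to phase, the zeros are the pairs $(z,e_i)$ with $z$ a root of the $i$-th polynomial. In the chart at $e_i$ the map is a positive multiple of a locally invertible holomorphic map, so each zero counts $+1$.

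(ii) On the unit sphere of $\C^j$, the linear homotopy from $T$ to the identity is a section of a bundle of real rank $2j$ over $[0,1]\times\C P^{j-1}$. The base has dimension $2j-1$, so a perturbation that fixes both ends removes all zeros. Extend the homotopy to $\C^j$ by homogeneity, and then deform $|b|^{1/\alpha}b$ linearly to $b$.

(iii) This is the argument of \cite{Ize76}. The Hopf construction assigns to a homotopy class of maps $S^1\times S^{2n-1}\to S^{2n-1}$ an element of $\pi_{2n+1}(S^{2n})$. For $\Theta_{\mathbf k}$ this element is the image of the loop $\operatorname{diag}(e^{\ri k_i\theta})$ under the $J$-homomorphism, which is injective on $\pi_1(SO(2n))$ \cite{Wh}. The loop is nontrivial when $|\mathbf k|$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]\ \\
\textbf{Reduction to the sphere.} This step uses only (L), (f1) and (f2), until (f3) is mentioned. By \eqref{lin} and (f1), a small solution satisfies $\|\varphi\|\le C|\ell\varphi|$. Thus a nontrivial one has an amplitude $\eps>0$, the function $u:=\eps^{-\alpha}\varphi$ is bounded, and
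\begin{equation}\label{range}
u=\Phi(z)b+\eps E(z)F(\eps,z,u),\qquad\text{so that}\quad u=\Phi_0b+O(|z|+\eps).
\end{equation}
For small $(\eps,z)$ the right side of the first equation is a contraction of the ball $\|u-\Phi_0b\|\le\delta/2$. Its fixed point $u(\eps,z,b)$ is Lipschitz in $(z,b)$, uniformly in $\eps$. It is continuous in $\eps>0$, since $F(\eps',z,u)=(\eps/\eps')^{\alpha+1}F(\eps,z,(\eps'/\eps)^\alpha u)$. Near $(\omega_0,0)$, the nontrivial solutions of \eqref{eq} therefore correspond to the solutions of
\begin{equation}\label{red}
D(z)V(z)b=\eps N(\eps,z,b),\qquad b\in S,\qquad N(\eps,z,b):=\Psi(z)F(\eps,z,u(\eps,z,b)).
\end{equation}
The map $N$ is bounded and uniformly Lipschitz in $(z,b)$. It is equivariant under (fg), by uniqueness of $u$. Under (fa) it is real-analytic up to $\eps=0$, by the implicit function theorem.

Under (f3) we have
\begin{equation}\label{NN0}
N(\eps,z,b)=N_0(b)+O(|z|+\eps+\eps^{\alpha\beta}).
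\end{equation}
Under (f4), the Lipschitz constant of $N-N_0$ in $b$ also tends to $0$. To see this, write
\[
N-N_0=(\Psi(z)-\Psi_0)F+\Psi_0(F-f_0)(u)+\Psi_0\big(f_0(u)-f_0(\Phi_0b)\big).
\]
The claim is clear for the first two terms. For the third, $u-\Phi_0b$ has size and Lipschitz constant $O(|z|+\eps)$, and $f_0'$ is continuous at the points of the compact set $\Phi_0\{|b|\le1\}$.

\medskip\noindent\textbf{Rescaling at a level.} Fix a finite level $k$ and abbreviate $P=P_k$, $\Pi=\Pi_k$, $P'=P-\Pi$, $Q=I-P$. Substitute $z=\eps^{1/k}\zeta$, write $c=V(z)b$, and define
\[
G^\eps_i(\zeta,b):=\begin{cases}\eps^{-1}z^{\kappa_i}c_i-N_i(\eps,z,b),&\kappa_i\ge k,\\ c_i-\eps z^{-\kappa_i}N_i(\eps,z,b),&\kappa_i<k,\end{cases}
\qquad G^0(\zeta,b):=\zeta^k\Pi b-PN_0(b)+Qb.
\]
Let $\zeta$ range over a compact subset of $\C\setminus\{0\}$, or of $\C$ if $k=1$. Then \eqref{red} is equivalent to $G^\eps=0$, while $G^0=0$ means $(\zeta^k,b)\in\Sigma_k$. The factors $\eps^{-1}z^{\kappa_i}$ for $\kappa_i>k$ and $\eps z^{-\kappa_i}$ for $\kappa_i<k$ are $O(\eps^{1/k})$, and so is $V(z)-I$. Hence \eqref{NN0} gives
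\begin{equation}\label{GG0}
G^\eps-G^0=O(\eps^\tau)\quad\text{uniformly}.
\end{equation}
The Lipschitz constant of $G^\eps-G^0$ in $\zeta$ is $O(\eps^{1/k})$. Under (f4), its Lipschitz constant in $b$ tends to $0$ as well.

\medskip\noindent\textbf{Construction of the branches.} Use the chart \eqref{chart} with $e=b_*$, and put $x=(\zeta-\zeta_*,\eta)$. The derivative of $G^0$ at $x=0$ is
\[
J(\zeta',\eta)=k\zeta_*^{k-1}\zeta'\,\Pi b_*+\mu\Pi\eta-PN_0'(b_*)\eta+Q\eta .
\]
If this vanishes, then $Q\eta=0$, and regularity gives $\zeta'=0$ and $\eta=0$. So $J$ is invertible. On a small fixed ball, $x-J^{-1}G^0(x)$ has Lipschitz constant at most $1/2$. There the map $\mathcal T(x):=x-J^{-1}G^\eps(x)$ satisfies $|\mathcal T(x)|\le|x|/2+C\eps^\tau$. By Brouwer's theorem it has a fixed point with $|x|\le2C\eps^\tau$. Together with \eqref{range} and (f3), this gives \eqref{exp}.

If $n=1$, the variable $\eta$ is absent. In that case, and also under (f4), $\mathcal T$ is a contraction of the fixed ball, which gives uniqueness and continuity. Under (fa), $G^\eps$ is analytic in $(\eps^{1/k},x)$ and the analytic implicit function theorem applies. All constants are independent of the phase of $b_*$, because $G^0$ is equivariant and \eqref{GG0} is uniform. This proves (a).

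\medskip\noindent\textbf{Localization.} From now on (N) holds. The set $\{b\in S:b=Pb,\ P'N_0(b)=0\}$ is compact. On it $\Pi b\ne0$: this is trivial if $P'=0$, and otherwise it is (N) at the next larger level. Hence $\Sigma_k$ is compact. Also $\mu\ne0$ on $\Sigma_k$, by (N) at level $k$.

Given a sequence as in (b), pass to a subsequence along which $b$ converges to some $b_*\in S$ and each $z^{\kappa_i}/\eps$ converges to some $t_i\in\C\cup\{\infty\}$. By \eqref{red}, $t_i=\infty$ forces $b_{*i}=0$. So some $t_i$ is finite. Let $k$ be the smallest level with a finite limit, and call that limit $\mu$. Since $z\to0$, we have $t_i=0$ for $\kappa_i>k$. The limit of \eqref{red} now reads $b_*=P_kb_*$ and $P_kN_0(b_*)=\mu\Pi_kb_*$. By (N), $\mu\ne0$, and so $k<\infty$. This proves (b), apart from $\Sigma_k\neq\emptyset$, which follows from \eqref{count} below.

\medskip\noindent\textbf{The count.} Choose $r_-$ small and $r_+$ large, so that $r_-^k<|\mu|<r_+^k$ on $\Sigma_k$. We deform $G^0$ linearly, on each of the two circles, to
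\begin{equation}\label{ends}
-PN_0(Pb)+Qb\quad\text{on }|\zeta|=r_-,\qquad\quad-P'N_0(P'b)+\zeta^k\Pi b+Qb\quad\text{on }|\zeta|=r_+ .
\end{equation}
At a zero of the first homotopy we would have $b=Pb$ and $|PN_0(b)|\le r_-^k$. This contradicts (N) for small $r_-$. At a zero of the second we would have $Qb=0$ and $|\Pi b|\le Cr_+^{-k}$. Then $|P'b|$ would be close to $1$ and $P'N_0(P'b)$ close to $0$, which is impossible for large $r_+$.

By Lemma \ref{top}(ii), $G^0$ is therefore homotopic to $\Theta_{\mathbf 0}$ on the inner circle, and to some $\Theta_{\mathbf k}$ with $|\mathbf k|=kn_k$ on the outer circle. Thus
\begin{equation}\label{count}
I(G^0,r_+)-I(G^0,r_-)=kn_k .
\end{equation}
If all points of $\Sigma_k$ are regular, its circles are isolated, and hence finite in number. Each gives $k$ zeros of $G^0$ up to phase. These have the same degree $\pm1$, since $\zeta\mapsto\zeta^k$ preserves orientation. So the $s_k$ signs add up to $n_k$. By (b), every small solution lies in one of the uniqueness neighbourhoods of (a), once the phase of $b_*$ is chosen so that $b\cdot\overline{b_*}>0$. Different triples of level, circle and root give disjoint branches, by \eqref{exp}. This proves (c).

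For (d), note that by \eqref{GG0} the linear homotopy from $G^0$ to $G^\eps$ has no zeros on the two circles. Under (fg) it is equivariant, so \eqref{count} holds for $G^\eps$ and yields a zero. If $kn_k$ is odd, a zero-free $G^\eps$ on the annulus would contradict Lemma \ref{top}(iii). If $n_k=1$, all zeros of $G^0$ lie, up to phase, in the chart \eqref{chart} whose centre spans $\Pi\C^n$. There they form a compact set of Brouwer degree $k\ne0$, so \eqref{GG0} again yields a zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gen}]
The map $f_0$ is $C^1$, because the derivative of $s\mapsto|s|^{1/\alpha}s$ is uniformly continuous on bounded subsets of $\C$. Write $N_0^g$ for the corresponding $N_0$. Both properties are open in $g$ by compactness, since under (N) the sets $\Sigma_k$ are bounded locally uniformly in $g$.

For fixed $b\in S$, the linear map $g\mapsto N_0^g(b)$ is onto $\C^n$. Otherwise, with $u=\Phi_0b$, some nonzero $v\perp\Ran L(\omega_0)$ would satisfy $\int g|u|^{1/\alpha}u\bar v=0$ for all $g$, and then $uv\equiv0$. By compactness of $S$, one finite-dimensional subspace $\mathcal G\subset L^\infty$ suffices for all $b$.

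Fix $g_0$, a level $k$ and a chart \eqref{chart} of the sphere of $P_k\C^n$. The map $(g,\mu,\eta)\mapsto P_kN_0^{g_0+g}(b)-\mu\Pi_kb$, with $g\in\mathcal G$, is a $C^1$ submersion. Its zero set is a $C^1$ manifold of the same real dimension as $\mathcal G$. By Sard's theorem for equal dimensions, almost every $g$ is a regular value of the projection of this manifold to $\mathcal G$. For such $g$ all zeros in the chart are regular. If we fix $\mu=0$, the zero set has dimension $\dim_\R\mathcal G-2$, so its projection is a null set. This gives (N) for almost every $g$. Finitely many levels and charts suffice, and density follows.
\end{proof}

\section{Bifurcation without nondegeneracy}\label{S3}

In this section neither (N) nor a leading term $f_0$ is assumed. By a \emph{Puiseux curve} we mean a curve of solutions along which $\omega$ and $\eps^{-\alpha}\varphi$ are convergent power series in $\eps^{1/q}$, for some $q\in\mathbb N$.

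\begin{thm}\label{T2}
Assume (L), (f1), (f2) and $\kappa_1<\infty$. All nontrivial solutions near $(\omega_0,0)$ satisfy $|\omega-\omega_0|\le C\eps^{1/\kappa_1}$. Moreover:
\begin{enumerate}[(a)]
\item Let $n=1$. For each small $\eps$ there is a small solution with $\ell\varphi=\eps^\alpha$. Under (fa), these solutions form at most $m^2$ Puiseux curves. For every $m$, the number $m^2$ is attained by a problem of the form \eqref{model}, with the leading coefficient allowed to vanish at $\omega_0$.
\item Let $n\ge2$ and assume (fg). For each small $\eps$ there is a solution of amplitude $\eps$ which satisfies \eqref{gamma}. Under (fa), it can be chosen on a Puiseux curve.
\item For all $n\ge2$, $\kappa_1\ge\dots\ge\kappa_n\ge1$ and $\alpha>0$, there is a problem satisfying (L), (f1), (f2) and (fg) in which every nontrivial small solution has $|\omega-\omega_0|\ge\eps^\gamma$.
\item There is a Schr\"odinger equation \eqref{model} on $\R^2$, with $\kappa_1=\kappa_2=1$ and $n=2$, which satisfies (f1)--(f4) with $g_\omega\not\equiv0$ and has no nontrivial solution near $(\omega_0,0)$.
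\end{enumerate}
\end{thm}

\begin{remark}
For a linear perturbation $L(\omega)\varphi=\eps B\varphi$, the product of the $m$ small eigenvalues $z$ is $O(\eps^n)$. One of them is therefore $O(\eps^{n/m})$. By (c), this rate is lost in nonlinear problems whenever $\gamma<n/m$, for instance if $\kappa_1\ge\kappa_2+3$.
\end{remark}

\begin{remark}
The examples in (c) are finite-dimensional and only Lipschitz. The example in (a) is real-analytic, but not holomorphic, in $\omega$. We do not claim that either bound is optimal for pure Kerr terms with holomorphic coefficients. For $n\ge2$ without (N), we also do not describe all small solutions.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T2}]
We work with \eqref{red}. Its left side has modulus at least $|z|^{\kappa_1}/2$, which gives the first assertion.

\medskip\noindent\textbf{One Jordan chain.} For $n=1$ and $b=1$, equation \eqref{red} is $z^m=\eps N(\eps,z,1)$. The difference of the two sides has winding number $m$ on $|z|=C\eps^{1/m}$ for large $C$, so there is a solution.

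Under (fa), write $N(\eps,z,1)=h(\eps,z,\bar z)$ with $h$ holomorphic near $0\in\C^3$. Our solutions are those solutions of
\begin{equation}\label{cplx}
z^m=\eps h(\eps,z,w),\qquad w^m=\eps\,\overline{h(\bar\eps,\bar w,\bar z)}
\end{equation}
for which $\eps>0$ and $w=\bar z$. This system is holomorphic. At $\eps=0$ its only solution is the origin, with multiplicity $m^2$. By Rouch\'e's theorem in several variables, it has $m^2$ solutions in a small bidisc for each small $\eps$, counted with multiplicity. Thus \eqref{cplx} defines a germ of a complex curve which is finite over the $\eps$-plane. By Puiseux's theorem, its points with $\eps>0$ lie on at most $m^2$ arcs $(t^q,z_j(t),w_j(t))$, $t>0$, with $z_j,w_j$ analytic at $0$. See \cite{Ch} for both theorems. The real-analytic function $w_j(t)-\overline{z_j(t)}$ either vanishes identically or has no small positive zero. This proves the upper bound.

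For sharpness we use Wilmshurst's harmonic polynomial \cite{Wi}. Fix $a\in\C$ with $\Real a^m\ne0$ and $\Imag a^m\neq0$, and write
\[
p(\zeta):=\Real\zeta^m+\ri\Imag(\zeta-a)^m=\zeta^m-\sum_{j=0}^{m-1}p_j(\zeta),\qquad p_j(\zeta)=a_j\zeta^j+a_j'\bar\zeta^j .
\]
The real part of $p$ vanishes on $m$ lines through $0$, and the imaginary part on $m$ lines through $a$. No two of these lines are parallel, and neither centre lies on a line of the other family. So $p$ has $m^2$ nondegenerate zeros.

Let $A=-\partial_x^2+1-2\operatorname{sech}^2x$ on $H^2(\R)$. Its kernel is spanned by $\varphi_0=2^{-1/2}\operatorname{sech}x$. At $\omega_0=0$, with $\alpha=1/2$, consider
\[
(A+\omega^m)\varphi=\sum_{j=0}^{m-1}\frac{p_j(\omega)}{\int\varphi_0^{2(m-j)+2}}\,|\varphi|^{2(m-j)}\varphi .
\]
With $\iota=\varphi_0$ and $\ell=\langle\cdot,\varphi_0\rangle$ we have $\Phi\equiv\varphi_0$, $\Psi\equiv\ell$ and $u=\varphi_0+O(\eps)$. For $z=\eps\zeta$, equation \eqref{red} becomes $p(\zeta)=O(\eps)$, locally uniformly in $\zeta$. All $m^2$ zeros persist, because each has degree $\pm1$. This proves (a).

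\medskip\noindent\textbf{The rate for several chains.} Suppose first that $\kappa_1=\kappa_2$, so that $\gamma=1/\kappa_1$. On $|z|=C\eps^\gamma$ with $C$ large, the homotopy $D(z)V(tz)b-t\eps N$, $0\le t\le1$, has no zeros. By Lemma \ref{top}(i) its index is $m\ne0$, and a solution exists.

Now let $\kappa_1>\kappa_2$. Then $\gamma\kappa_2<1$. Put $\vartheta:=N_1(\eps,0,e_1)$ and
\[
H_t(z,b):=D(z)V(tz)b-\eps\big[tN(\eps,z,b)+(1-t)\vartheta b_1e_1\big],\qquad0\le t\le1 .
\]
Let $C_0\geq1$ be a large constant. The intervals $[\frac34r^{\kappa_1},\frac54r^{\kappa_1}]$ for $r=C_0\eps^\gamma$ and $r=2C_0\eps^\gamma$ are disjoint. So for one of these two radii
\begin{equation}\label{gap}
\big|r^{\kappa_1}-\eps|\vartheta|\big|>r^{\kappa_1}/4 .
\end{equation}
Suppose that $H_t(z,b)=0$ with $|z|=r$. By equivariance we may assume $b_1\ge0$. Components $2,\dots,n$ give $b=e_1+O(\varrho)$, where $\varrho:=r+\eps r^{-\kappa_2}\to0$. Since $N$ is bounded and Lipschitz, the first component gives
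\[
|z^{\kappa_1}-\eps\vartheta|\le C\varrho\,(r^{\kappa_1}+\eps)=Cr^{\kappa_1}\big(\varrho+\eps r^{1-\kappa_1}+\eps^2r^{-\kappa_1-\kappa_2}\big)\le Cr^{\kappa_1}(\varrho+2/C_0).
\]
The last step uses the definition of $\gamma$, and $C$ does not depend on $C_0$. For large $C_0$ and small $\eps$ this contradicts \eqref{gap}.

Hence $I(H_1,r)=I(H_0,r)$. The map $H_0$ is diagonal, with entries $z^{\kappa_1}-\eps\vartheta,z^{\kappa_2},\dots,z^{\kappa_n}$. Its index is $m$ if $\eps|\vartheta|<r^{\kappa_1}$, and $m-\kappa_1$ otherwise. Both numbers are positive, so \eqref{red} has a solution with $|z|<r$.

Under (fa), the set of solutions $(\eps,z,b)$ of \eqref{red} with $\eps>0$ and $|z|\le C\eps^\gamma$ is semianalytic, because $\gamma$ is rational. Its closure contains a point $(0,0,b_*)$. By the curve selection lemma \cite{Lo}, there is a real-analytic arc which starts at this point and lies in the set for all small positive parameters $t$. After a change of parameter, $\eps=t^q$. This proves (b).

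\medskip\noindent\textbf{Optimality of the rate.} Take $X=Y=\C^n$, $\omega_0=0$, $L=D(z)$, $\ell=I$, and $f(z,\eps^\alpha b)=\eps^{\alpha+1}N(\eps,z,b)$. Conditions (f1), (f2) and (fg) hold if $N$ is bounded, equivariant and Lipschitz in $(\log\eps,z,b)$. Set $N_i=b_{i-1}$ for $i\ge2$, and write $m'=m-\kappa_1$ and $\theta=\arg z$. Equations $2,\dots,n$ of $D(z)b=\eps N$ say that $b$ is a multiple of
\[
v(z)=(z^{m'},\ \eps z^{m'-\kappa_2},\ \dots,\ \eps^{n-1}).
\]
Each $N_1$ below satisfies $N_1(tb)=tN_1(b)$ for $t\in\C$. So only the equation $z^{\kappa_1}v_1=\eps N_1(\eps,z,v)$ remains.

\emph{Case $\kappa_1\ge\kappa_2+2$.} Let $N_1=|z|e^{-\ri m'\theta}b_1+b_n$. The equation is $z^m=\eps|z|^{m'+1}+\eps^n$. It forces $|z|^{\kappa_1-1}\ge\eps$.

\emph{Case $\kappa_1=\kappa_2=k$.} Add to the previous $N_1$ the Lipschitz function $b_1^2\bar b_2/\max\{|b_1|,|b_2|\}^2$. For $|z|^k\le\eps$, its value at $v$ is $z^kv_1/\eps$. The equation becomes $0=\eps|z|^{m'+1}+\eps^n$, which is impossible.

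\emph{Case $\kappa_1=k+1$, $\kappa_2=k$.} Here $\gamma=2/(2k+1)$. We first choose a smooth $2\pi$-periodic function $\sigma$ such that
\[
\lambda(\theta):=e^{\ri(k+1)\theta}-\sigma(k\theta)
\]
has no zero and has winding number $-m'$. Let $\sigma$ vanish outside a short interval around $0$. On that interval, let it trace a loop which avoids the $k$-th roots of unity, winds $-m$ times around $1$, and has winding number zero about the other roots. Where $\sigma(k\theta)\ne0$, the number $e^{\ri(k+1)\theta}$ is close to a $k$-th root of unity, and each root occurs on exactly one of the $k$ short $\theta$-intervals. If the interval is short enough, $\lambda$ therefore has winding number $k+1-m=-m'$.

Consequently there is a locally Lipschitz $H:\C\to\C$, vanishing only at $0$, such that, with $\theta=\arg\xi$,
\[
H(\xi)=|\xi|^{k+1}e^{-\ri m'\theta}\ \text{ for }|\xi|\le1,\qquad H(\xi)=|\xi|^{k+1}\lambda(\theta)\ \text{ for }|\xi|\ge2.
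\]
Let $\chi$ be smooth, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Put
\begin{gather*}
h_2(w)=(1-\chi(|w|))|w|^{1+1/k}\sigma(\arg w),\qquad h_1(\xi)=\xi^{k+1}-H(\xi)-h_2(\xi^k),\\
q_\eps(t)=\eps^{1/k}\chi\big(\eps^{1/(2k+1)}/|t|\big)\,h_2(1/t).
\end{gather*}
The function $h_1$ is Lipschitz with compact support. The function $q_\eps$ is supported in $\frac12\eps^{1/(2k+1)}\le|t|\le1$, and there
\[
|q_\eps|+|\nabla q_\eps|+|\eps\partial_\eps q_\eps|\le C\eps^{1/k}|t|^{-2-1/k}\le C .
\]
So, with $\xi=\eps^{-1/k}z$, we may take
\[
N_1=\eps^{1/k}h_1(\xi)b_1+b_1q_\eps(b_2/b_1)-\eps^{1/k}(1-|\xi|)_+b_n,
\]
where the middle term is $0$ if $b_1=0$. For $0<|z|\le\eps^\gamma$ we have $v_2/v_1=\xi^{-k}$, and the cutoff $\chi$ in the definition of $q_\eps$ equals $1$. For all $|z|\le\eps^\gamma$ the equation thus reduces to
\[
H(\xi)z^{m'}+(1-|\xi|)_+\eps^{n-1}=0 .
\]
The left side is positive for $|\xi|<1$ and nonzero for $|\xi|\ge1$. This proves (c).

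\medskip\noindent\textbf{Absence of bifurcation.} Let $A=-\Delta+|x|^2-4$ in $L^2(\R^2)$. Then $D(A)\hookrightarrow L^\infty$, and $\ker A$ has the orthonormal basis $\varphi_j=\sqrt{2/\pi}\,x_je^{-|x|^2/2}$, $j=1,2$. At $\omega_0=0$ consider
\[
A\varphi-\omega\sgn(x_1x_2)\varphi=g(|x|)|\varphi|^2\varphi+a(x)|\varphi|^3\bar\varphi .
\]
Here $a$ and $g\not\equiv0$ are bounded, and $\int_0^\infty g(r)r^5e^{-2r^2}dr=0$. Conditions (f1)--(f4) hold with $\alpha=1/2$ and $\beta=1$. Take $\iota b=u_b:=b_1\varphi_1+b_2\varphi_2$ and $\ell=(\langle\cdot,\varphi_j\rangle)_j$. Then
\[
M'(0)=-s\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad s=\int|\varphi_1\varphi_2|>0,
\]
so $\kappa_1=\kappa_2=1$. By the choice of $g$, we have $\langle g|u_b|^2u_b,\varphi_j\rangle=0$ for all $b$.

A nontrivial small solution has $z=O(\eps)$ and $u=u_b+O(\eps)$. Testing the equation with $\varphi_1$ and $\varphi_2$ gives
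\[
-sz\,(b_2,b_1)=\eps^{3/2}(y_1(b),y_2(b))+O(\eps^2),\qquad y_j(b):=\int a|u_b|^3\overline{u_b}\,\varphi_j .
\]
It follows that $b_1y_1-b_2y_2=O(\eps^{1/2})$. As $a$ concentrates to $\delta_{(1,0)}-\delta_{(0,1)}$, the function $b_1y_1-b_2y_2$ converges uniformly on $S$ to $\varphi_1(1,0)^5(|b_1|^5+|b_2|^5)$. For a fixed, sufficiently concentrated $a$ it is therefore bounded away from zero. So no solution exists for small $\eps$, which proves (d).
\end{proof}

\section{Real branches in the $\PT$-symmetric case}\label{S4}

Time-harmonic fields require $\omega\in\R$. As in \cite{DS,DR}, we obtain real branches by restricting to a symmetric subspace. Let $\B$ denote bounded antilinear involutions of $X$ and of $Y$, for example $\B\varphi(x)=\overline{\varphi(-x)}$. Assume
\begin{enumerate}
\item[(PT)] $\omega_0\in\R$, and $\B L(\omega)=L(\omega)\B$ and $\B f(\omega,\varphi)=f(\omega,\B\varphi)$ for real $\omega$.
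\end{enumerate}
The kernel and the range of $L(\omega_0)$ are invariant under $\B$. So we can choose $\iota$ and $\ell$ with $\B\iota b=\iota\bar b$ and $\ell\B\varphi=\overline{\ell\varphi}$. Then $M$ has real Taylor coefficients, and we take its Smith form over the real power series.

\begin{prop}\label{PT}
Assume (L), (f1)--(f3), (N) and (PT). Let $k$ be a finite level with $n_k$ odd.
\begin{enumerate}[(a)]
\item If $k$ is odd, then for each small $\eps$ there is a solution of amplitude $\eps$ with $\omega\in\R$, $\B\varphi=\varphi$ and $r_-\le\eps^{-1/k}|\omega-\omega_0|\le r_+$.
\item If $k$ is even, then for at least one of the nonlinearities $f$ and $-f$ there are two such solutions, one on each side of $\omega_0$.
\item If $n=1$, then $\nu\in\R$. Of the $m$ branches with $\ell\varphi>0$, exactly one has real $\omega$ if $m$ is odd. If $m$ is even, two have real $\omega$ when $\nu>0$, and none when $\nu<0$.
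\end{enumerate}
\end{prop}

\begin{proof}
For real $z$ and $b$, uniqueness in \eqref{range} gives $\B u=u$. Hence $N$ and $N_0$ are real there, and for real $\zeta$ the map $G^\eps(\zeta,\cdot)$ sends $S\cap\R^n$ into $\R^n$. Let $d_-$ and $d_+$ be the Brouwer degrees of $-PN_0$ on $P\R^n$ and of $-P'N_0$ on $P'\R^n$, with $d_+=1$ if $P'=0$. These maps are odd and vanish only at $0$, so $d_\pm$ are odd by Borsuk's theorem.

The homotopies leading to \eqref{ends} preserve reality. By \eqref{GG0}, the degree of $G^\eps(\zeta,\cdot)$ is therefore $d_-$ at $\zeta=\pm r_-$ and $d_+\sgn(\zeta^k)^{n_k}$ at $\zeta=\pm r_+$. If the two degrees differ on one of the intervals $\pm[r_-,r_+]$, then $G^\eps$ has a real zero there.

For odd $k$ they differ on at least one interval, since $d_+\ne0$. For even $k$ they differ on both, provided $d_-\ne d_+$. Replacing $f$ by $-f$ changes the sign of $d_-/d_+$, because $n_k$ is odd. This proves (a) and (b).

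For (c), if $\zeta_*$ is real, the contraction $\mathcal T$ preserves the real line, so its fixed point is real. If $\zeta_*$ is not real, neither is $\omega$, by \eqref{exp}.
\end{proof}

\section{Application to surface plasmons at exceptional points}\label{S5}

Transverse electric SPPs in a layered Kerr medium are the solutions $\varphi\in H^2(\R)$ of
\begin{equation}\label{TE}
\varphi''+W(x,\omega)\varphi+\Gamma(x,\omega)|\varphi|^2\varphi=0;
\end{equation}
see \cite[Section 4]{DR}. Suppose that $W$ and $\Gamma$ are holomorphic near $\omega_0$ with values in $L^\infty(\R)$. Suppose also that $W=W_\pm(\omega)$ for $\pm x\ge x_0$, where $W_\pm(\omega_0)\notin[0,\infty)$. Let $u_\pm(\cdot,\omega)$ be the solutions of the linear equation which equal $\exp(\mp\sqrt{-W_\pm}\,x)$ for $\pm x\ge x_0$, with $\Real\sqrt{-W_\pm}>0$. The linear eigenvalues are the zeros of the Wronskian $\mathcal W(\omega)=u_-'u_+-u_-u_+'$. The next statement needs no verification of simplicity or transversality.

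\begin{cor}
Let $\omega_0$ be a zero of $\mathcal W$ of finite order $m$. Up to phase, the nontrivial solutions of \eqref{TE} near $(\omega_0,0)$ form at least $1$ and at most $m^2$ Puiseux curves. If
\[
\nu=\frac{m!}{\mathcal W^{(m)}(\omega_0)}\int_\R\Gamma\,|u_-|^2u_-u_+\,dx\,\Big|_{\omega=\omega_0}
\]
is nonzero, there are exactly $m$ curves, one for each value of the root in
\[
\omega=\omega_0+(\nu\eps)^{1/m}+O(\eps^{2/m}),\qquad\varphi=\eps^{1/2}u_-(\cdot,\omega_0)+O(\eps^{1/2+1/m}).
\]
\end{cor}

\begin{proof}
The equations at $\pm\infty$ are hyperbolic, each with one decaying solution. Hence $L(\omega_0)=-\partial_x^2-W(\cdot,\omega_0)$ is Fredholm of index zero from $H^2$ to $L^2$ \cite{Pa}, and $n=1$. Normalize $\ell$ so that $\varphi_0=u_-(\cdot,\omega_0)$.

For small $z\ne0$, the inverse of $L(\omega)$ has the kernel $u_-(\min\{x,x'\})\,u_+(\max\{x,x'\})/\mathcal W(\omega)$. By \eqref{lin}, it also equals $E(z)+z^{-\kappa_1}\Phi(z)\Psi(z)$. At $\omega_0$ the functions $u_\pm$ are proportional. Comparing the leading Laurent coefficients on compactly supported $y$, we find
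\[
\kappa_1=m,\qquad\Psi_0y=\frac{m!}{\mathcal W^{(m)}(\omega_0)}\int u_+(\cdot,\omega_0)\,y\,dx .
\]
Now apply Theorem \ref{T2}(a) and Remark \ref{R1}.
\end{proof}

\paragraph{A $\PT$-symmetric exceptional point.} Let $\omega_0\in\R$ and $W=W_0(x)+\ri(\omega-\omega_0)v(x)$. Here $W_0$ is real, even, and equal to a negative constant for large $|x|$. The profile $v\not\equiv0$ is real, odd, bounded and compactly supported. Assume that $0$ is the lowest eigenvalue of $L_0=-\partial_x^2-W_0$, with normalized ground state $\varphi_0>0$. Then $\int v\varphi_0^2=0$, so the transversality condition of \cite{DR} fails.

With $\iota=\varphi_0$ and $\ell=\langle\cdot,\varphi_0\rangle$, and with $L_0$ inverted on $\varphi_0^\perp$, we obtain
\[
\Phi(z)=\varphi_0+\ri zL_0^{-1}(v\varphi_0)+O(z^2),\qquad M(z)=-\ri z\langle v\Phi(z),\varphi_0\rangle=c_2z^2+O(z^3),
\]
where $c_2=\langle L_0^{-1}(v\varphi_0),v\varphi_0\rangle>0$. Thus $m=2$. For a real, even $\Gamma=\Gamma(x)$ we get $\nu=c_2^{-1}\int\Gamma\varphi_0^4$. By Proposition \ref{PT}(c), a focusing medium ($\Gamma>0$) carries exactly two branches of small SPPs, with real frequencies $\omega=\omega_0\pm\sqrt{\nu\eps}+O(\eps)$. A defocusing medium ($\Gamma<0$) carries no small SPP with a real frequency near $\omega_0$.

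\end{document}
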